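# Pseudo quasi-3 designs with u ≡ 2 (mod 4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracken constructed pseudo quasi-3 designs with parameters 2-(4u², 2u²−u, u²−u) from Hadamard matrices of order u. For u > 2 this forces 4 | u. We construct such designs for infinitely many u ≡ 2 (mod 4), including u = 2·9^k for every k ≥ 33. This solves Bracken's second open problem for infinitely many u, and gives new quasi-symmetric designs and new codes meeting the Grey–Rankin bound.

## 1. Introduction

Write P(u) for a symmetric 2-(4u², 2u²−u, u²−u) design with a block B₀ such that

|B₀ ∩ B ∩ B′| ∈ {u²/2 − u, u²/2 − u/2}

for all distinct blocks B, B′ ≠ B₀. Such a design is *pseudo quasi-3*. Its derived and residual designs at B₀ are quasi-symmetric, with parameters

2-(2u²−u, u²−u, u²−u−1) and 2-(2u²+u, u², u²−u).  (1)

These parameters are feasible for every even u.

**Previous results.** Bracken [2], extending [1], constructed a P(u) whenever a Hadamard matrix of order u exists. The frame constructions of [6, 9] give (1) under the same hypothesis. Bracken, McGuire and Ward [3] obtained the two designs in (1) from a Hadamard matrix of order 2u together with u−2, respectively u−1, mutually orthogonal Latin squares of order 2u. This covers u = 6.

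To my knowledge, for u ≡ 2 (mod 4) a P(u) was known only for u = 2, and the designs (1) only for u = 2, 6. Open Problem 2 of [2] asks for the designs (1) when u > 6 is not divisible by 4. The Hadamard conjecture would not bring these cases within reach of the construction in [2].

**New results.** Call a positive integer m *admissible* if m is coprime to 6, m is a sum of two squares, and a Hadamard matrix of order 4m·3^j exists for every j ≥ 0.

**Theorem 1.**

(a) A P(2·9^k) exists for every k ≥ 33.

(b) For every admissible m, a P(2m·9^k) exists for all sufficiently large k.

There are infinitely many admissible m, unconditionally. To see this, let Q be the circulant with first row (0, 1, −1), and let J₃ be the all-ones matrix. Following Mukhopadhyay [11], put X₀ = Y₀ = (1) and

X_{j+1} = J₃ ⊗ Y_j,  Y_{j+1} = I₃ ⊗ X_j + Q ⊗ Y_j.

By induction these are ±1 matrices with X_jY_jᵀ = Y_jX_jᵀ and X_jX_jᵀ + 3Y_jY_jᵀ = 4·3^j I. So X_j, Y_j, Y_j, Y_j are Williamson-type matrices of order 3^j.

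By Cooper and Wallis [4], T-matrices of order m and Williamson-type matrices of order w give a Hadamard matrix of order 4mw. T-matrices exist in all orders up to 100 and in all orders 2^a + 1 (see [5]). Hence 1, 5, 13, 17, 25, 29, 37, 41, 49 and all numbers 4^a + 1 with a ≥ 1 are admissible.

**Corollary 2.** For every u in Theorem 1, both quasi-symmetric designs (1) exist. So do self-complementary binary codes with parameters (2u²−u, 8u², u²−u) and (2u²+u, 8u², u²), and both meet the Grey–Rankin bound.

The codes come from the designs by McGuire's theorem [10], exactly as in [2, §4].

We deduce Theorem 1 from a result about matchings. Let E be the Euclidean space with the edges of the complete graph K_n as an orthonormal basis. A *signed matching* is a nonzero vector of E with entries 0, ±1 whose support is a matching.

**Theorem 3.** If u is as in Theorem 1 and n = 2u, then E has an orthogonal basis of signed perfect matchings.

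**Limits of the result.** Small cases such as P(6) and P(10) remain open. We guarantee one distinguished block, whereas the designs in [2] have 2u. The sum-of-two-squares condition is necessary in Theorem 3: the basis is a weighing matrix of weight u and order u(2u−1) ≡ 2 (mod 4), and the weight of such a matrix is a sum of two squares [7].

**Method.** Earlier constructions apply a Hadamard matrix of order u to each factor of a 1-factorization of K_n. We instead combine edges into larger and larger signed matchings. Whenever the same partition of the vertex set has been produced twice, that part of the space can be completed using a Hadamard matrix of order divisible by 4. The work lies in arranging these coincidences.

## 2. Theorem 3 implies Theorem 1

This step is a form of the Goethals–Seidel construction [8]; compare [6, 9].

Let V = {0, …, n−1}, and let H be a Hadamard matrix of order n whose row 0 and column 0 consist of ones. It exists because m is admissible.

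Each basis vector x gives a symmetric and a skew-symmetric signed permutation matrix, both with entry x_{ab} in position (a,b) for a < b. Adjoin the n diagonal matrices whose diagonals are the rows of H. We obtain n² signed permutation matrices P_i, pairwise orthogonal for the trace inner product, with P_iᵀ = ε_iP_i and ε_i = ±1.

The matrices P_i/√n form an orthonormal eigenbasis for transposition. Therefore

Σ_i ε_i P_i(a,b) P_i(c,d) = n δ_{ad} δ_{bc}.

Put f_{a,x}(i) = (P_iH)(a,x) ∈ {±1}. The matrices P_iH are pairwise orthogonal, so the n² vectors f_{a,x} are the columns of a Hadamard matrix. The last identity gives

Σ_i ε_i f_{a,x}(i) f_{c,y}(i) = n H(c,x) H(a,y).  (2)

Let r_{a,x} = ε f_{0,0} f_{a,x}, with entrywise products. These vectors are pairwise orthogonal, and each has sum n by (2). So they form a regular Hadamard matrix, and the sets B_{a,x} = {i : r_{a,x}(i) = −1} are the blocks of a symmetric 2-(4u², 2u²−u, u²−u) design.

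We have r_{0,0} = ε. For two further distinct vectors r and r′, (2) gives Σ ε r r′ = ±n. The corresponding triple intersection has size

(1/8) Σ (1−ε)(1−r)(1−r′) = (n² − 3n ∓ n)/8,

which is u²/2 − u or u²/2 − u/2. ∎

## 3. A calculus of orthogonal decompositions

Fix an admissible m and a vertex set V of size n = 4m·9^k. The *shadow* of a signed matching is the set of vertices it covers. Its squared norm is half the size of its shadow. We use two kinds of subspaces of E, called *pieces*.

* A piece of type **[A]** is the line spanned by a signed matching with shadow A.
* A *strand* of type **⟨A₁, …, A_q⟩** is a space {Σ c_a x_a : Σ c_a = 0}, where the x_a are signed matchings with disjoint shadows A_a of equal size.

The A_a are the *parts* of the strand, and their union is its *support*. A strand has *height* h if h is an F_q-valued function whose fibres cut the support into the parts.

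A *configuration* is a formal sum of types with nonnegative integer coefficients. Write 𝒳 ⇒ 𝒴 if every orthogonal direct sum of pieces of the types 𝒳 is also an orthogonal direct sum of pieces of the types 𝒴 and some pieces of type [V]. This relation is transitive, and two such relations may be added. Theorem 3 says that

Σ_{a<b} [{a,b}] ⇒ 0.

A *sheet on R* is a sum Σ[A] over a partition of R into sets of a common size of the form 2·3^j. A *strand sheet on R* is a sum of strands whose parts form such a partition.

Below, q is an odd prime power and χ is the quadratic character of F_q, with χ(0) = 0. The *directions* of F_q^e are fixed representatives of its nonzero linear forms up to scalars.

**Lemma 4.** The following rules hold. In (R1)–(R4), the sets and parts being combined are disjoint and of equal size.

**(R1)** For sets A_x indexed by x ∈ F_q^e, with ℓ running over the directions,

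Σ_x [A_x] ⇒ [⋃_x A_x] + Σ_ℓ ⟨ ⋃_{ℓ(x)=a} A_x : a ∈ F_q ⟩.

**(R2)** Take q strands of height h, indexed by z ∈ F_q. They may be replaced by q strands on the union of their supports, of heights h + βz for β ∈ F_q.

**(R3)** ⟨A_a : a ∈ F_q⟩ + [B] ⇒ Σ_a [B ∪ ⋃_{b≠a} A_b].

**(R4)** For q+1 sets A_i with union U, Σ_i [A_i] ⇒ Σ_i [U ∖ A_i].

**(R5)** For disjoint sets P_x of equal size indexed by x ∈ F₃^e, summing on the left over unordered pairs of distinct indices,

Σ [P_x ∪ P_y] ⇒ 3^{e−1} Σ_ℓ Σ_{a∈F₃} [⋃_{ℓ(x)≠a} P_x].

**(R6)** If S is a sheet on V, then 2S ⇒ 0.

*Proof.* (R1) The space of real functions on F_q^e is the orthogonal sum of the constants and the spaces {f∘ℓ : Σf = 0}.

(R2) Identify the span of the q² underlying signed matchings with the functions of (z,h) ∈ F_q². The given strands span the orthogonal complement of the functions of z. Now use the decomposition in (R1).

(R3) Let x_a underlie the strand and let y span [B]. The q vectors y + Σ_b χ(b−a)x_b lie in the given q-dimensional space and have the stated shadows. They are orthogonal because Σ_b χ(b−a)χ(b−a′) = −1 for a ≠ a′.

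(R4) Apply (R1) to q of the sets, and then (R3).

(R5) Fix a representative d of each pair ±d ≠ 0. Every pair {x,y} is uniquely of the form {c+d, c−d}; let v_{c,d} be its signed matching. For fixed c, the vectors Σ_d χ(ℓ(d))v_{c,d} are signed matchings with shadows ⋃_{ℓ(x)≠ℓ(c)} P_x. They are orthogonal, because for ℓ ≠ ℓ′ the function χ(ℓ(d))χ(ℓ′(d)) is even in d and sums to zero over F₃^e. There are as many ℓ as d, and ℓ(c) takes each value 3^{e−1} times.

(R6) Let x_p, x′_p (1 ≤ p ≤ r) be the two signed matchings on the p-th set. The 2r vectors (x_p ± x′_p)/2 are orthogonal and of equal norm. Since 2r is 4m times a power of 3, a Hadamard matrix of order 2r exists; apply it to these vectors. Each resulting vector contains exactly one of ±x_p, ±x′_p for every p, so it is a signed perfect matching. ∎

We refer to (R6) as *discarding*. Note that if 𝒳 ⇒ (a sum of sheets on V), then 2𝒳 ⇒ 0.

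**Lemma 5.** Let X₀, X₁, X₂, Y₀, Y₁, Y₂ be disjoint sets of size 2·3^j. Then

⟨X₀,X₁,X₂⟩ + ⟨Y₀,Y₁,Y₂⟩ + Σ[X_i] + Σ[Y_i] ⇒ five sheets on their union.

*Proof.* Apply (R3) to the first strand and [Y₀]. Apply (R3) to the second strand and [X₀]. Apply (R4) to X₁, X₂, Y₁, Y₂. Writing unions by juxtaposition, the ten resulting sets form the complementary pairs

Y₀X₁X₂ | X₀Y₁Y₂,  Y₀X₀X_i | X_{3−i}Y₁Y₂,  X₀Y₀Y_i | Y_{3−i}X₁X₂  (i = 1, 2). ∎

**Lemma 6.** Let S be a sheet on V, and let S′ arise by merging its sets in threes. Then 4S ⇒ 2S′.

*Proof.* In 2S, apply (R1) to the triples of one copy. This gives S′ and one strand for each triple. The number of triples is even because 4 | n. Pair the triples and apply Lemma 5, using the other copy of S. We obtain S′ and five sheets on V. Double this relation and discard. ∎

### Graphs on cells

A *cell system* 𝒞 is a partition of V into cells whose common size is a power of 3. Labels on cells are regarded as functions on V. A graph Γ on 𝒞 stands for the configuration Σ[C ∪ C′], summed over its edges CC′. The complete graph is K(𝒞).

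A 1-factor is a sheet on V. Hence even multiples of a 1-factorable graph, such as K(𝒞), can be discarded.

If 𝒟 refines 𝒞 with *index* r, meaning r subcells per cell, let Γ^𝒟 be obtained by replacing each edge with K_{r,r}. If Γ is bipartite, number the subcells of each cell by Z_r and sort the edges by the difference of their two numbers. This splits Γ^𝒟 into r spanning subgraphs, each consisting of r disjoint copies of Γ. Applying this to 1-factors and using Lemma 6 gives

4Γ^𝒟 ⇒ 6Γ  for 1-factorable Γ and index 3.  (3)

## 4. Hexagon factors

A *hexagon factor* is a spanning subgraph whose components are 6-cycles. If Γ is a hexagon factor, then Γ^𝒟 is a sum of hexagon factors.

For q a power of 3, let Λ_q have vertices (σ,z) ∈ {0,1} × F_q and edges (0,z) ∼ (1,z+j) for j = 0, 1. Call j the *slope* of the edge. The graph Λ_q is a union of q/3 disjoint hexagons.

**Lemma 7.** Take a copy of Λ_q on cells, and split each cell into q subcells labelled x ∈ F_q. Then

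Λ_q^𝒟 ⇒ qΛ_q + 2 Σ_{α,β∈F_q} T_{αβ},

where T_{αβ} is the strand of height x + ασ + βz supported on the whole copy.

*Proof.* Fix a slope j and c ∈ F_q. Above each edge of slope j lie q edges on which x + cσ is constant. By (R1) they give one copy of that edge and a strand of height x + cσ.

These q strands are indexed by the function z − jσ. By (R2) they become strands of heights x + (c − βj)σ + βz. For each of the two slopes, (c − βj, β) runs once through F_q². ∎

**Lemma 8.** Let Γ be a hexagon factor on 𝒞, and let 𝒟 be a proper refinement of 𝒞. Then 241Γ^𝒟 ⇒ 243Γ.

*Proof.* By induction and discarding, it suffices to treat index 3. Lemma 7 with q = 3, applied on every hexagon, turns one copy of Γ^𝒟 into 3Γ + 2ΣT_{αβ}. Here each T_{αβ} is now a strand sheet on V. Let S_{αβ} be the sheet formed by its parts.

Let F_α be the 1-factor of Γ^𝒟 consisting of the edges of slope 0 on which x + ασ is constant. Then S_{αβ} arises from F_α by merging in threes. By Lemma 6, after discarding the edges of slope 1,

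12Γ^𝒟 ⇒ 2 Σ S_{αβ}.

Pairing the hexagons and using Lemma 5 gives 2T_{αβ} + 2S_{αβ} ⇒ 0. The remaining 228 copies give 342Γ by (3). This makes 345Γ, of which we discard 102Γ. ∎

To begin the construction we need a version of Lemma 8 that starts from a single copy. It rests on the following way of absorbing strands.

**Lemma 9.** Let R ⊆ V, and let τ: R → Z₃ and h: R → F_q be functions, with q a power of 3. Suppose the 3q sets R_{i,a} = {τ = i, h = a} have equal size. Take

* a sheet on R, with τ and h constant on each of its sets;
* q strand sheets on R of height h, with τ constant on each strand.

If all the sets and parts have size s, then their sum ⇒ q² sheets on R with sets of size qs.

*Proof.* Index the strand sheets by b ∈ F_q, and put R_i = {τ = i}. Match the strands of the b-th strand sheet inside R_i bijectively with the sets of the given sheet inside R_{i+1,b}. Apply (R3) to each matched pair. For every (i,a,b) this gives a sheet on (R_i ∖ R_{i,a}) ∪ R_{i+1,b}.

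For each (a₀,a₁,a₂) with sum zero, the three sheets indexed by (i, a_i, a_{i+1}) combine to a sheet on R. Every (i,a,b) is used exactly once. ∎

**Lemma 10.** Let q = 243. Let Γ be a hexagon factor on 𝒞, where 18q² divides |𝒞|, and let 𝒫 refine 𝒞 with index 3q⁴. Then Γ^𝒫 ⇒ 243Γ.

*Proof.* **Coordinates.** Write Γ as a disjoint union of copies of Λ_q, so that each cell has labels σ and z. Give the copies labels (θ,τ,τ′) ∈ F_q × Z₃ × Z₃, using each label equally often.

Choose a cell system 𝒟 between 𝒞 and 𝒫, of index 3q in 𝒞. Split Γ^𝒟 as in Section 3 into 3q graphs Γ_{i,r}, with i ∈ Z₃ and r ∈ F_q. Each is a union of copies of Λ_q on which θ, τ, τ′ are constant.

Label the 𝒫-cells in each 𝒟-cell by (x₀,x₁,x₂) ∈ F_q³, with subscripts in Z₃. Let ℒ_i be the cell system of lines along which only x_i varies. Put

h_i^{α,β} = x_i + ασ + βz.

**Producing strands.** For each edge of Γ_{i,r}^{ℒ_i} there is exactly one pair (α′,β′) such that h_{i+2}^{β′,0} and h_{i+1}^{α′,β′} are both constant on it. Indeed, the first condition determines β′, and the second then determines α′. The edges with a given pair form a spanning union of copies of Λ_q. Lemma 7, applied to all these copies, gives

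Γ^𝒫 ⇒ q Σ_{i,r} Γ_{i,r}^{ℒ_i} + 2 Σ T(i,r,α′,β′,α,β).  (4)

Here T(i,r,α′,β′,α,β) is a strand sheet on V of height h_i^{α,β}. The functions θ, τ, τ′ and h_{i+1}^{α′,β′} are constant on each of its strands. Its parts consist of 2q cells of 𝒫.

Let S(i,α,α′,β′) consist of the edges of slope 0 in Γ_{i+2,β′}^{ℒ_{i+2}} on which h_i^{α,0} and h_{i+1}^{α′,β′} are constant. This is a sheet on V whose sets also consist of 2q cells of 𝒫. Together, these sheets contain each edge of slope 0 of ΣΓ_{i,r}^{ℒ_i} exactly once. We claim that

ΣS + ΣT ⇒ a sum of sheets on V.  (5)

**The strands with β = 0.** Fix (i,α,α′,β′). Take S(i,α,α′,β′) and the q strand sheets T(i,r,α′,β′,α,0), r ∈ F_q. Apply Lemma 9, with the functions τ and h_i^{α,0}, separately on each fibre of (θ, τ′, h_{i+1}^{α′,β′}).

The result is q² sheets on V whose sets consist of 2q² cells of 𝒫. The functions θ, τ′ and h_{i+1}^{α′,β′} are constant on each set.

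Let α vary and rename the indices. For every (i,α,β) we now have q³ sheets on V with θ, τ′ and h_i^{α,β} constant on each set.

**The strands with β ≠ 0.** Fix (i,α,β) with β ≠ 0. There are q³ strand sheets T(i,r,α′,β′,α,β). In each, arrange the strands in groups of q, with τ′ fixed within a group and θ taking every value. Apply (R2) to the groups.

This gives q⁴ strand sheets on V, each of height h_i^{α,β} + γθ for some γ ∈ F_q, with q³ of them for each γ. Their parts consist of 2q² cells of 𝒫, and τ′ is constant on each strand.

Divide these strand sheets into q³ batches of q, with γ fixed within a batch. Give each batch one of the q³ sheets obtained above for (i,α,β). Apply Lemma 9 on V with the functions τ′ and h_i^{α,β} + γθ. No strands remain, which proves (5).

**Conclusion.** In (4), take two of the q copies of ΣΓ_{i,r}^{ℒ_i}. By (5), their edges of slope 0 together with 2ΣT reduce to 0. Discard their edges of slope 1. Two applications of Lemma 8 then give

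241 Σ Γ_{i,r}^{ℒ_i} ⇒ 241 Σ Γ_{i,r} = 241Γ^𝒟 ⇒ 243Γ. ∎

## 5. Complete graphs

Index a cell system 𝒞 by W × Ω, where W = Z₂². Then y = |Ω| is odd. Let Q be the graph joining cells with the same Ω-coordinate, a disjoint union of copies of K₄. For nonzero g ∈ W, a hexagon factor has *type g* if the W-coordinates of adjacent cells always differ by g.

**Lemma 11.** If 3 | y, then K(𝒞) − Q is a sum of hexagon factors, and the types of (y−1)/2 of them may be prescribed.

*Proof.* Since y ≡ 3 (mod 6), the complete graph on Ω splits into (y−1)/2 triangle factors [12]. Above a triangle lies the Cayley graph on W × Z₃ with connection set W × {±1}.

Write W = {0, g, g′, g″}, with g prescribed. The connection sets {g} × {±1} and {g′} × {±1} give hexagon factors of types g and g′. The set {0,g″} × {±1} gives two disjoint octahedra, and an octahedron is the union of two Hamilton cycles. ∎

Let 𝒫 refine 𝒞 with index t = 9^e, and identify the 𝒫-cells in each cell with F₃^{2e}. Let I be the graph joining 𝒫-cells that lie in the same cell of 𝒞. Then

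K(𝒫) = (K(𝒞) − Q)^𝒫 + Q^𝒫 + I.

For A ∈ W, let V_A be the union of the cells with W-coordinate A. A direction ℓ cuts every cell into three; call the resulting cell system ℋ_ℓ. It also cuts V_A into the three sets A_a = V_A ∩ {ℓ = a}.

Call a set *small* if it has the size of two ℋ_ℓ-cells, and *large* if it has the size of two 𝒞-cells. A *reserve of multiplicity ρ* consists of ρ sheets of small sets on A_a ∪ B_b, for every direction ℓ, every pair {A,B} ⊂ W, and all a, b ∈ F₃.

**Lemma 12.** Let r be odd with μ = rt/3 ≥ 9, and let ℛ be a reserve of multiplicity 2μ. Then

r(Q^𝒫 + I) + 2ℛ ⇒ rtQ.

*Proof.* **Step 1: separating the directions.** Split the edges between two adjacent cells into the t matchings x + x′ + w = 0, for w ∈ F₃^{2e}, and apply (R1) to each. Apply (R5) inside each cell. We obtain rtQ and, for each direction ℓ, μ copies of each of the following configurations.

* For each pair {A,B}, the sum S_{AB} = Σ_{c∈F₃} S_{AB}^c. The strand sheet S_{AB}^c has one strand in each K₄, with parts cut out by the three regions A_a ∪ B_b with a + b + c = 0.
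* For each A, the sum Δ_A of three sheets, on the regions V_A ∖ A_c for c ∈ F₃. Each sheet has one set in each K₄.

**Step 2: making all multiplicities even.** Fix ℓ. Apply (R3), within each K₄, to S_{AB}^c and the sheet of Δ_C on V_C ∖ C_c. This gives S_{AB} + Δ_C ⇒ T_{ABC}, where T_{ABC} consists of the sets cut out in each K₄ by the nine regions

(V_A ∖ A_a) ∪ (V_B ∖ B_b) ∪ (V_C ∖ C_c),  a + b + c = 0.

The configuration T_{ABC} is symmetric in A, B, C. Hence

S_{AB} + S_{BC} + Δ_C + Δ_A ⇒ 2T_{ABC}.

Label the elements of W as 0, 1, 2, 3; the labelling is chosen in Step 4. Use the last relation for

(A,B,C,D) = (0,1,2,3), (0,2,3,1), (0,3,1,2),  (6)

where D is the unused element. This uses each S_{AB} once, each of Δ₁, Δ₂, Δ₃ once, and Δ₀ three times. With ν = (μ−1)/2 ≥ 4, direction ℓ now contributes 2Z_ℓ, where

Z_ℓ = T₀₁₂ + T₀₂₃ + T₀₃₁ + ν ΣS_{AB} + ν(Δ₁ + Δ₂ + Δ₃) + (ν−1)Δ₀.

It remains to turn ℛ + Σ_ℓ Z_ℓ into sheets on V.

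**Step 3: reduction to half-sheets.** From now on only the region covered by a sheet and the size of its sets matter. Each sheet in ℛ or Δ_A has y sets, and each S_{AB}^c has y strands. So a rule can be applied to sheets on disjoint regions by applying it y times in parallel. A *half-sheet* is a sheet of small or of large sets on some V_A ∪ V_B.

Let M_{AB}^c denote a sum of three reserve sheets, on the regions A_a ∪ B_b with a + b + c = 0. This is a half-sheet, and the reserve supplies 2μ of them for each ℓ, {A,B} and c.

Also, Δ_C + Δ_D + M_{CD}^0 splits into three half-sheets U_{CD}^c. Here U_{CD}^c consists of sheets on

Y₀ = V_C ∖ C_c,  Y₁ = V_D ∖ D_{−c},  Y₂ = C_c ∪ D_{−c}.

We process Z_ℓ in three stages.

(i) For complementary pairs {A,B} and {C,D}, Lemma 5 turns S_{AB}^c + S_{CD}^c + M_{AB}^c + M_{CD}^c into sheets on V. This removes all strands and uses ν of each M_{AB}^c.

(ii) Take (A,B,C,D) from (6) and c ∈ F₃. Let X₀, X₁, X₂ be the regions of M_{AB}^c, and let Y₀, Y₁, Y₂ be as above. The part of T_{ABC} belonging to c consists of sheets on exactly the three regions produced by the first move in the proof of Lemma 5.

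The other two moves of that proof need M_{AB}^c, sheets on Y₁ and Y₂, and a strand sheet with parts in Y₀, Y₁, Y₂. We get this strand sheet by applying (R1) to a further U_{CD}^c, which leaves a large half-sheet. Summing over c, we turn T_{ABC} into sheets on V and half-sheets at the cost of

Σ_c M_{AB}^c + 2M_{CD}^0 + Δ_C + 2Δ_D.

(iii) There remain (ν−3)(Δ₁ + Δ₂ + Δ₃) + (ν−1)Δ₀. Pair these terms, using the index pairs 01, 02, 03 once each and the pairs 12, 03 a further ν−4 times each. Each pair Δ_C + Δ_D, together with one M_{CD}^0, becomes three half-sheets.

No M_{AB}^c is needed more than ν + 2 + (ν−4) ≤ 2μ times. The unused ones are themselves half-sheets.

**Step 4: pairing the half-sheets.** In each direction, the number of remaining small half-sheets on V_A ∪ V_B depends only on the labels of A and B. The same holds for large half-sheets.

The number of directions is (9^e − 1)/2, which is divisible by 4. Use the four W-translates of one labelling equally often. The four translations send a pair {A,B} twice to itself and twice to its complement. So, in total, complementary pairs carry equally many half-sheets of each size. These combine into sheets on V. ∎

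**Proposition 13.** Let 𝒫 refine 𝒞 with index t = 9¹¹, and suppose t² divides y = |𝒞|/4. Then K(𝒫) ⇒ 241K(𝒞).

*Proof.* Put μ = t/3. Split K(𝒞) − Q into hexagon factors. For each of the (t−1)/2 directions ℓ and each of the three types g, designate μ factors of type g and assign them the direction ℓ. Lemma 11 allows this, since

3μ(t−1)/2 = t(t−1)/2 ≤ (y−1)/2.

Assign arbitrary directions to the other factors.

Let Γ be a factor with direction ℓ. The index of 𝒫 in ℋ_ℓ is 3²¹ = 3·243⁴, and 18·243² divides |ℋ_ℓ| = 12y. Apply Lemma 10 to the three hexagon factors of Γ^{ℋ_ℓ}, and then Lemma 8:

Γ^𝒫 ⇒ 243Γ^{ℋ_ℓ} ⇒ 2Γ^{ℋ_ℓ} + 243Γ.

If Γ has type g, it is the sum of two 1-factors. So Γ^{ℋ_ℓ} consists of two sheets of small sets on each A_a ∪ B_b with B = A + g. The terms 2Γ^{ℋ_ℓ} from the designated factors therefore sum to 2ℛ, where ℛ is a reserve of multiplicity 2μ. Discard the other terms 2Γ^{ℋ_ℓ}.

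Lemma 12 with r = 1 gives Q^𝒫 + I + 2ℛ ⇒ tQ. We have reached 243(K(𝒞) − Q) + tQ. Discard the even surplus. ∎

**Proposition 14.** Let 𝒫 refine 𝒞 with index 9, and suppose y = 1 or 3 | y. Then 241K(𝒫) ⇒ 241K(𝒞).

*Proof.* Lemmas 11 and 8 deal with K(𝒞) − Q, which is empty if y = 1. Write the rest as

241(Q^𝒫 + I) = 3(Q^𝒫 + I) + 96Q^𝒫 + 128Q^𝒫 + 2(7Q^𝒫 + 119I).

By (3), 24Q^𝒫 ⇒ 36Q^{ℋ_ℓ} for each of the four directions. So the second term gives 2ℛ with ℛ of multiplicity 18. Lemma 12 with r = 3 then turns the first two terms into 27Q. The third term gives 288Q, by applying (3) twice.

For the last term, 7Q^𝒫 is a sum of 189 one-factors F, each lying above a 1-factor of Q. Each component of I + F consists of two copies of K₉ joined by a perfect matching. This graph is 1-factorable: split each K₉ into nine matchings, each missing a different vertex, and complete each joining edge by the two matchings that miss its ends. Since 119 ≤ 189, the last term can be discarded.

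We obtain 315Q, and discard the even surplus. ∎

## 6. Complete graphs of large multiplicity

The next proposition is needed only for part (b). It uses the familiar method of Graver–Jurkat and Wilson: solve the problem over the integers, then add a multiple of the fully symmetric solution.

**Proposition 15.** Let w > 1 be an odd sum of two squares. There is λ₀(w) such that λK(𝒞) ⇒ 0 whenever |𝒞| = 4w and λ ≥ λ₀(w) is odd.

*Proof.* Put N = 4w. Write w = q₁⋯q_r with prime powers q_i ≡ 1 (mod 4), and put s_i = 2q₁⋯q_i. Thus s₀ = 2 and s_r = N/2.

We work with integer combinations of sets of cells. The *degree* of a combination is the same combination of indicator vectors.

**An exchange principle.** Let f map the h-subsets of 𝒞 to an abelian group, where 1 ≤ h ≤ N−2. Suppose that for all a ≠ b the difference

δ_{ab} = f(Y∪a) − f(Y∪b)

is independent of the (h−1)-set Y avoiding a and b. Then f vanishes on all combinations of degree zero.

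Indeed, δ_{ab} + δ_{bc} = δ_{ac}, so δ_{ab} = φ(a) − φ(b) for some φ. Then f(X) − Σ_{a∈X} φ(a) is unchanged by exchanging one element of X, and so is constant. The coefficients of a degree-zero combination sum to zero, which proves the principle.

**Blocks.** Fix i, and put q = q_i and s = s_{i−1}. A *block of level i* is a family of q+1 disjoint s-sets. Its *input* is their sum, and its *output* is the sum of their q+1 unions taken q at a time. Rule (R4) turns the input into the output. We use two properties:

* the degree of the output is q times the degree of the input;
* for any two cells, the numbers of input sets and of output sets containing both have the same parity.

For the second property, the two numbers are (1,q), (0,q−1) or (0,0).

**Claim.** An integer combination of qs-sets of constant degree D, where q(q+1)/2 divides D, is the output of an integer combination of blocks.

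Since (q+1)s < N, the indicator vectors of (q+1)s-sets generate all integer vectors whose sum is divisible by (q+1)s. The constant vector D/q is such a vector, because 2s | N. After subtracting outputs of blocks, we may therefore assume that the degree is zero.

Now work modulo outputs of blocks. Let Y and Y′ be (qs−1)-sets avoiding a and b, with |Y ∖ Y′| = s−1. Form a block from (Y ∖ Y′) ∪ a, (Y′ ∖ Y) ∪ b, and a partition of Y ∩ Y′ into q−1 sets of size s. Subtracting the block with a and b interchanged shows that

[Y∪a] − [Y∪b] ≡ [Y′∪a] − [Y′∪b].

Two sets Y that differ by a single exchange have a common such Y′, because N ≥ (q+1)s + 1. So the difference is independent of Y, and the exchange principle proves the claim.

**An integer solution.** Split 𝒞 into four equal quarters. Let D₀ = Π q_i(q_i+1)/2, which is odd. Let Z_r be D₀ times the sum of the six unions of two quarters. It has constant degree 3D₀, it is invariant under complementation, and it covers every pair of cells an odd number of times.

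Apply the claim for i = r, …, 1. It expresses Z_i as the output of an integer combination of blocks of level i. Call the input of this combination Z_{i−1}; it has constant degree 3D₀/(q_i⋯q_r).

Thus Z₀ is an edge weighting of K(𝒞) of constant degree, and all its weights are odd by the parity property. So (K(𝒞) − Z₀)/2 is an integer weighting of constant degree.

Every such weighting is an integer combination of 1-factors. To see this, subtract a multiple of one 1-factor to reach degree zero. Then use the exchange principle with h = 2, noting that ac + bd − bc − ad is a difference of two 1-factors. Hence

K(𝒞) = Z₀ + 2F,

where F is an integer combination of 1-factors.

**Positivity.** By symmetry, the sum of all blocks of level i has as input a_i times the sum of all s_{i−1}-sets, and as output b_i times the sum of all s_i-sets, with a_i, b_i > 0. Choose large positive even integers c_i with c_ib_i = c_{i+1}a_{i+1}. Add c_i to the coefficient of every block of level i. Also add one large integer to the coefficient of every 1-factor in F.

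All coefficients are now nonnegative, and the output of each level still equals the input of the next. The input of level 1, plus twice the sum of the 1-factors, is λ₀K(𝒞) for some odd λ₀.

Discard the doubled 1-factors and apply (R4) level by level. The final output is Z_r plus a multiple of the sum of all half-sets, so it is a sum of terms [A] + [V∖A]. For each such term, replace the two signed matchings x, x′ by the signed perfect matchings x ± x′. This proves λ₀K(𝒞) ⇒ 0. Larger odd λ follow by discarding. ∎

## 7. Proof of Theorem 3

Start with the complete graph on the cell system of singletons.

(a) Let m = 1 and k ≥ 33. Since 9²² divides 9^{k−11}, Proposition 13 gives 241K(𝒞) with |𝒞| = 4·9^{k−11}. Repeated use of Proposition 14 gives 241K(𝒞) with |𝒞| = 4. This is a sum of terms [A] + [V∖A] with |A| = n/2, and each yields two signed perfect matchings x ± x′.

(b) Write k = j + 11i with 22 ≤ j ≤ 32. Apply Proposition 13 i times, each time to every copy of the complete graph. This gives 241^i K(𝒞) with |𝒞| = 4m·9^j. For large k, the odd number 241^i exceeds all eleven thresholds λ₀(m·9^j), and Proposition 15 applies.

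This proves Theorem 3, and with it Theorem 1 and Corollary 2. ∎

## References

1. C. Bracken, New classes of self-complementary codes and quasi-symmetric designs, *Des. Codes Cryptogr.* 41 (2006).
2. C. Bracken, Pseudo quasi-3 designs and their applications to coding theory, *J. Combin. Des.* 17 (2009), 411–418; arXiv:0804.1740.
3. C. Bracken, G. McGuire and H. N. Ward, New quasi-symmetric designs constructed using mutually orthogonal Latin squares and Hadamard matrices, *Des. Codes Cryptogr.* 41 (2006).
4. J. Cooper and J. Wallis, A construction for Hadamard arrays, *Bull. Austral. Math. Soc.* 7 (1972), 269–277.
5. R. Egan, I. S. Kotsireas, S. London and P. Ó Catháin, Recent progress in the construction of Hadamard matrices, arXiv:2610.27175.
6. M. Fickus, J. Jasper, D. G. Mixon and J. D. Peterson, Hadamard equiangular tight frames, arXiv:1703.05353.
7. A. V. Geramita and J. Seberry, *Orthogonal Designs*, Marcel Dekker, 1979.
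8. J.-M. Goethals and J. J. Seidel, Strongly regular graphs derived from combinatorial designs, *Canad. J. Math.* 22 (1970).
9. J. Jasper, D. G. Mixon and M. Fickus, Kirkman equiangular tight frames and codes, *IEEE Trans. Inform. Theory* 60 (2014).
10. G. McGuire, Quasi-symmetric designs and codes meeting the Grey–Rankin bound, *J. Combin. Theory Ser. A* 78 (1997).
11. A. C. Mukhopadhyay, Some infinite classes of Hadamard matrices, *J. Combin. Theory Ser. A* 25 (1978).
12. D. K. Ray-Chaudhuri and R. M. Wilson, Solution of Kirkman's schoolgirl problem, *Proc. Sympos. Pure Math.* 19 (1971).
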